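\documentclass[letterpaper,12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{Ex}{Example}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}

\begin{document}

\title{A short proof that type-A Frobenius Lie poset algebras are rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Coll and Mayers proved that a type-A Frobenius Lie poset algebra is absolutely rigid when its poset has height at most two. We give a short proof which works in every height. Nondegeneracy of the Kirillov form forces the minimal and maximal elements of the poset to form a tree. Two order-preserving maps then deform the simplicial complex of the poset into that tree, and a direct computation shows that every Lie $2$-cocycle is a coboundary. This also establishes the contractibility conjecture of Coll and Mayers. Separately, we give a brief derivation of their index formula.
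\end{abstract}

\section{Introduction}

The incidence algebra of a finite poset $\PP$ is spanned by matrix units $E_{x,y}$, one for each relation $x\preceq y$. Under the commutator, its elements of trace zero form the \textit{type-A Lie poset algebra} $\g_A(\PP)$. Coll and Gerstenhaber \textbf{\cite{CG}} expressed the adjoint cohomology of this algebra through the simplicial complex $\Sigma(\PP)$ of chains of $\PP$.

Coll and Mayers \textbf{\cite{CM}} connected this cohomology with the \textit{index}
\[
\ind\g=\min_{F\in\g^*}\dim\ker B_F,\qquad B_F(X,Y)=F([X,Y]).
\]
A Lie algebra $\g$ is \textit{Frobenius} if its index is zero, and \textit{absolutely rigid} if $H^2(\g,\g)=0$. For posets of height at most two, they found a formula for the index of $\g_A(\PP)$ and proved that the Frobenius algebras are absolutely rigid. Their argument starts with a matrix reduction and an analysis of graph matchings, which give the formula. It then classifies the Frobenius posets by gluing rules, builds a discrete Morse function along the gluing to contract $\Sigma(\PP)$, and applies the theorem of \textbf{\cite{CG}}. They conjectured that contractibility, and hence rigidity, holds in all heights. The gluing method was later extended to toral posets \textbf{\cite{Toral}} and to contact algebras of height at most two \textbf{\cite{CMR}}.

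We show that rigidity needs no index formula, no classification, no Morse theory, and no bound on the height (see Theorem~\ref{thm:main}).

\begin{theorem*}
Let $\PP$ be a finite poset of any height. If $\g_A(\PP)$ is Frobenius, then $\Sigma(\PP)$ is contractible and $\g_A(\PP)$ is absolutely rigid.
\end{theorem*}

The proof has three steps: the extremal elements of $\PP$ form a tree (Lemma~\ref{lem:tree}); this alone makes $\Sigma(\PP)$ contractible (Lemma~\ref{lem:contract}); and contractibility gives rigidity (Lemma~\ref{lem:coh}). The only result we quote is the standard fact that comparable order-preserving maps are homotopic. Section~\ref{sec:index} reproves the other main result of \textbf{\cite{CM}}, the index formula. A reader interested only in rigidity may skip it.

\begin{remark}
The ingredients have the following precedents. In height at most two, the tree condition is derived from the index formula in the journal version of \textbf{\cite{CM}} (Theorem 12). Our proof of Lemma~\ref{lem:tree} uses the linear dependence by which Coll, Mayers, and Russoniello exclude cycles for contact algebras (\textbf{\cite{CMR}}, Section 3). Retractions of a poset onto extremal elements are a known tool in fixed point theory \textbf{\cite{DPR,aC}}, and the maps in Lemma~\ref{lem:contract} are in that spirit. Lemma~\ref{lem:coh} is a special case of the theorem of \textbf{\cite{CG}}; we prove it directly, by their weight method. Our contribution is to see that the tree condition is all that the rigidity proof needs from the Frobenius hypothesis.

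Coll \textbf{\cite{Coll}} has recently obtained an index formula in every height, by a longer recursive argument. The first step in Section~\ref{sec:index} is a form of the elimination of extremal elements used in \textbf{\cite{CM}} and in Section 3.6 of \textbf{\cite{Coll}}.
\end{remark}

\section{Lie poset algebras}\label{sec:prelim}

Let $\kk$ be a field of characteristic zero and $\PP$ a nonempty finite poset. The \textit{height} of $\PP$ is the largest number of strict steps in a chain, and $C_\PP$ is the number of connected components of $\PP$. Write $\g(\PP)$ for the span of the $E_{x,y}$, $x\preceq y$, with the commutator bracket, and $\g_A(\PP)$ for its trace-zero subalgebra. Up to relabeling, the algebras $\g_A(\PP)$ with $|\PP|=n$ are the subalgebras of $\mathfrak{sl}(n)$ lying between the diagonal and the upper triangular matrices.

Let $\h$ be the space of diagonal matrices of trace zero, and let $\ve_x(h)=h_x$ be the $x$th diagonal entry of $h$. Then
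\[
\g_A(\PP)=\h\oplus\bigoplus_{x\prec y}\kk E_{x,y},\qquad [h,E_{x,y}]=(h_x-h_y)E_{x,y}.
\]
A combination of the $\ve_x$ whose coefficients sum to zero vanishes on $\h$ only if every coefficient is zero. So the displayed sum is the decomposition into weight spaces for $\h$, with distinct weights $0$ and $\ve_x-\ve_y$. Moreover, $h\in\h$ commutes with all the $E_{x,y}$ exactly when it is constant on each component of $\PP$. A nonzero such $h$ exists if and only if $\PP$ is disconnected.

\begin{definition}
Let $Ext(\PP)$ be the set of elements of $\PP$ which are minimal or maximal, and $Rel_E(\PP)$ the set of strict relations among them. The \textit{extremal graph} $\Gamma(\PP)$ has vertex set $Ext(\PP)$ and edge set $Rel_E(\PP)$. Equivalently, $\Gamma(\PP)$ is the subcomplex $\Sigma(Ext(\PP))$ of $\Sigma(\PP)$.
\end{definition}

The graph $\Gamma(\PP)$ has $C_\PP$ components. Indeed, each minimal element below $x$ is equal or adjacent to each maximal element above $x$, so all these elements lie in one component of $\Gamma(\PP)$. Comparable elements determine the same component, because some minimal element lies below both.

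If $a\prec b$ is an edge of $\Gamma(\PP)$, then nothing lies below $a$ or above $b$, so $E_{a,b}$ commutes with every $E_{x,y}$, $x\prec y$. Hence, if $X$ has diagonal part $h$, then for every functional $F$,
\begin{equation}\label{eq:edge}
B_F(X,E_{a,b})=F(E_{a,b})\,(h_a-h_b).
\end{equation}

\begin{Ex}\label{ex:run}
Let $\PP=\{1,\dots,6\}$ be generated by $1\prec3\prec5,6$ and $1,2\prec4\prec6$. Then $\Gamma(\PP)$ is the path with successive vertices $5,1,6,2$.
\end{Ex}

\section{The index formula}\label{sec:index}

For $j\in\PP$, let $d_j$ and $u_j$ count the elements strictly below and strictly above $j$. Put $UD(\PP,j)=|u_j-d_j|$ if $u_j\ne d_j$, and $UD(\PP,j)=2$ otherwise.

\begin{theorem}[Coll and Mayers \textbf{\cite{CM}}]\label{thm:index}
For $\PP$ of height at most two,
\[
\ind\g_A(\PP)=|Rel_E(\PP)|-|\PP|+2C_\PP-1+\sum_{j\notin Ext(\PP)}UD(\PP,j).
\]
\end{theorem}

\begin{proof}
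We work in $\g(\PP)=\g_A(\PP)\oplus\kk I$, whose index is larger by one. This index is the corank of $B=B_F$ for generic $F$. In particular, we may take all $F(E_{x,y})$ to be nonzero.

Let $\z$ be the span of the $E_{a,b}$ over the edges of $\Gamma(\PP)$. By (\ref{eq:edge}), $\z^\perp$ consists of the matrices whose diagonal is constant on each component of $\Gamma(\PP)$. It contains $\z$ and has codimension $\rho=|Ext(\PP)|-C_\PP$. A complement of $\z\cap\ker B$ in $\z$ pairs trivially with $\z^\perp$ and perfectly with a complement of $\z^\perp$. Clearing rows and columns with this invertible $\rho\times\rho$ block and its transpose gives $\rank B=2\rho+\rank B|_{\z^\perp}$, that is,
\begin{equation}\label{eq:corank}
\corank B=\corank B|_{\z^\perp}-\rho.
\end{equation}

By the bound on the height, the elements $j\notin Ext(\PP)$ are pairwise incomparable. Therefore
\[
\z^\perp=\z\oplus\mathfrak{c}\oplus\bigoplus_{j\notin Ext(\PP)}W_j,
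\]
where $\mathfrak{c}$ is spanned by the identity matrices of the $C_\PP$ components of $\PP$, and $W_j$ is spanned by the $E_{x,j}$ with $x\preceq j$ and the $E_{j,b}$ with $j\prec b$. Distinct summands commute, and $B$ vanishes on $\z$ and on $\mathfrak{c}$.

Fix $j$ and suppose $d_j\le u_j$; the other case follows by reversing the order. The matrix of $B|_{W_j}$ is
\[
\begin{bmatrix}*&M\\-M^T&0\end{bmatrix},\qquad M=\big(F(E_{x,b})\big)_{x\preceq j\prec b}.
\]
The entries of the $(d_j+1)\times u_j$ matrix $M$ are distinct coordinates of $F$, so $M$ has full rank for generic $F$. The rank of $B|_{W_j}$ is at least $2\rank M$, and the zero block makes it at most $2(d_j+1)$. If $d_j<u_j$, these bounds agree and the corank is $u_j-d_j-1$. If $d_j=u_j$, the matrix is skew-symmetric of odd order $2d_j+1$ and has rank at least $2d_j$, so the corank is $1$. In both cases the corank is $UD(\PP,j)-1$. Now (\ref{eq:corank}) gives
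\[
\ind\g(\PP)=|Rel_E(\PP)|+C_\PP+\sum_{j\notin Ext(\PP)}\big(UD(\PP,j)-1\big)-\big(|Ext(\PP)|-C_\PP\big),
\]
and subtracting one yields the formula.
\end{proof}

\begin{Ex}
For the poset of Example~\ref{ex:run}, the index is $3-6+2-1+(1+1)=0$.
\end{Ex}

\section{Frobenius posets}\label{sec:frob}

From here on, the height of $\PP$ is arbitrary.

\begin{lemma}\label{lem:tree}
If $\g_A(\PP)$ is Frobenius, then $\Gamma(\PP)$ is a tree.
\end{lemma}

\begin{proof}
Let $B_F$ be nondegenerate. Central elements lie in $\ker B_F$, so $\PP$, and with it $\Gamma(\PP)$, is connected. The functionals $B_F(-,E_{a,b})$, one for each edge $a\prec b$ of $\Gamma(\PP)$, are linearly independent. By (\ref{eq:edge}), so are the weights $\ve_a-\ve_b$. A signed sum of these weights around a cycle would vanish, so there is no cycle.
\end{proof}

\section{Rigidity}\label{sec:rigid}

We first reduce rigidity to a property of $\Sigma(\PP)$.

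\begin{lemma}[Coll and Gerstenhaber \textbf{\cite{CG}}]\label{lem:coh}
If $\Sigma(\PP)$ is contractible, then $\g=\g_A(\PP)$ satisfies $H^2(\g,\g)=0$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a $2$-cocycle, that is, an alternating bilinear map $\g\times\g\to\g$ with
\begin{equation}\label{eq:cocycle}
\sum_{\text{cyclic}}\Big([X,\varphi(Y,Z)]+\varphi(X,[Y,Z])\Big)=0.
\end{equation}
We seek a linear map $\psi:\g\to\g$ such that $\varphi=\delta\psi$, where
\[
\delta\psi(X,Y)=[\psi X,Y]+[X,\psi Y]-\psi[X,Y].
\]

\smallskip\noindent\textit{Reduction to weight zero.}
The algebra $\h$ acts diagonalizably on alternating maps by
\[
(h\cdot\varphi)(Y,Z)=[h,\varphi(Y,Z)]-\varphi([h,Y],Z)-\varphi(Y,[h,Z]).
\]
Put $\varphi_h=\varphi(h,-)$. For $X=h$, equation (\ref{eq:cocycle}) reads $h\cdot\varphi=\delta\varphi_h$. So the space of cocycles is $\h$-stable, and a cocycle of nonzero weight is a coboundary. We may therefore assume that $\varphi$ has weight zero. Then $\varphi$ sends vectors of weights $\alpha,\beta$ to a vector of weight $\alpha+\beta$. Also $\delta\varphi_h=0$, so each $\varphi_h$ is a derivation which preserves the weight spaces.

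\smallskip\noindent\textit{One argument in $\h$.}
Fix $h\in\h$ and write $\varphi_h(E_{x,y})=\lambda(x,y)E_{x,y}$ for $x\prec y$. Applying $\varphi_h$ to $[E_{x,y},E_{y,z}]=E_{x,z}$ gives $\lambda(x,y)+\lambda(y,z)=\lambda(x,z)$. Since $H^1(\Sigma(\PP),\kk)=0$, there is a function $f$ on $\PP$ with $\lambda(x,y)=f(x)-f(y)$. Normalize $f$ to have sum zero and regard it as an element $\theta(h)\in\h$. As $\PP$ is connected, $\theta(h)$ is unique, and hence linear in $h$.

For $h'\in\h$, applying $\varphi_h$ to $[h',E_{x,y}]=(h'_x-h'_y)E_{x,y}$ shows that $\varphi_h(h')\in\h$ commutes with every $E_{x,y}$. So $\varphi_h(h')=0$, again by connectedness. Thus $\varphi_h=\ad\theta(h)$.

\smallskip\noindent\textit{Both arguments off the diagonal.}
Let $x\prec y$ and $u\prec v$. The sum $(\ve_x-\ve_y)+(\ve_u-\ve_v)$ is a weight of $\g$ only if two of its terms cancel, that is, only if $y=u$ or $v=x$. So $\varphi(E_{x,y},E_{u,v})=0$ whenever these two matrices commute, and the remaining values are given by
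\[
\varphi(E_{x,y},E_{y,z})=c(x,y,z)E_{x,z}\qquad(x\prec y\prec z)
\]
for some scalars $c(x,y,z)$. For $w\prec x\prec y\prec z$, equation (\ref{eq:cocycle}) at $(E_{w,x},E_{x,y},E_{y,z})$ reads
\[
c(x,y,z)-c(w,y,z)+c(w,x,z)-c(w,x,y)=0.
\]
Since $H^2(\Sigma(\PP),\kk)=0$, there is a function $t$ with $c(x,y,z)=t(x,y)+t(y,z)-t(x,z)$.

\smallskip
Define $\psi(h)=\theta(h)$ and $\psi(E_{x,y})=t(x,y)E_{x,y}$. Then $\delta\psi(h,-)=\ad\theta(h)=\varphi_h$. Further, $\delta\psi$ vanishes on commuting pairs $E_{x,y},E_{u,v}$ and sends $(E_{x,y},E_{y,z})$ to $c(x,y,z)E_{x,z}$. Hence $\delta\psi=\varphi$.
\end{proof}

To contract $\Sigma(\PP)$, we use the following standard fact (\textbf{\cite{Q}}, 1.3): \textit{if $f,g:\PP\to\PP$ are order-preserving and $f(x)\preceq g(x)$ for all $x$, then the maps they induce on $\Sigma(\PP)$ are homotopic.}

\begin{lemma}\label{lem:contract}
If $\Gamma(\PP)$ is a tree, then $\Sigma(\PP)$ is contractible.
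\end{lemma}

\begin{proof}
Call $x\in\PP$ \textit{low} if there is only one minimal element $a\preceq x$, and \textit{high} otherwise. If $x$ is high, then there is only one maximal element $b\succeq x$, since two minimal elements below $x$ and two maximal elements above it would form a $4$-cycle in $\Gamma(\PP)$. With this notation, define
\[
r(x)=\begin{cases}a,&x\text{ low};\\ b,&x\text{ high};\end{cases}
\qquad\qquad
s(x)=\begin{cases}x,&x\text{ low};\\ b,&x\text{ high}.\end{cases}
\]
Both maps preserve order. To see this, let $x\preceq y$, and note that if $x$ is high then so is $y$. If both are low, then $r(x)=r(y)$ and $s(x)=x\preceq y=s(y)$. If both are high, then $r(x)=s(x)=r(y)=s(y)$. If $x$ is low and $y$ is high, then $r(x)\preceq s(x)=x\preceq y\preceq r(y)=s(y)$.

Since $x\preceq s(x)\succeq r(x)$ for all $x$, the identity of $\Sigma(\PP)$ is homotopic to the map induced by $r$. That map factors through the tree $\Gamma(\PP)$, so it is null-homotopic.
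\end{proof}

\begin{Ex}
In Example~\ref{ex:run}, the high elements are $4$ and $6$. The map $s$ moves $4$ up to $6$, and $r$ also moves $3$ and $5$ down to $1$.
\end{Ex}

Applying Lemmas~\ref{lem:tree}, \ref{lem:contract}, and \ref{lem:coh} in turn proves the theorem stated in the Introduction.

\begin{theorem}\label{thm:main}
Let $\PP$ be a finite poset of any height. If $\g_A(\PP)$ is Frobenius, then $\Sigma(\PP)$ is contractible and $\g_A(\PP)$ is absolutely rigid.
\end{theorem}

\section{Epilogue}

We close with two consequences which, unlike the results above, rest on theorems quoted from \textbf{\cite{CG}} and \textbf{\cite{CMR}}.

First, Coll and Gerstenhaber prove that $H^*(\g_A(\PP),\g_A(\PP))\cong\bigwedge\h^*\otimes\widetilde H^*(\Sigma(\PP),\kk)$, where $\widetilde H^*$ is reduced cohomology. By Theorem~\ref{thm:main}, the adjoint cohomology of a type-A Frobenius Lie poset algebra therefore vanishes in every degree.

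Second, Coll, Mayers, and Russoniello prove, in every height, that $\Gamma(\PP)$ has no cycle when $\g_A(\PP)$ is a contact Lie algebra. Lemmas~\ref{lem:contract} and~\ref{lem:coh} then show that a contact algebra $\g_A(\PP)$ with $\PP$ connected is absolutely rigid. This removes the height restriction from their rigidity theorem as well.

\begin{thebibliography}{9}

\bibitem{aC} F. a Campo, About posets of height one as retracts, arXiv:2410.22379 (2024).

\bibitem{Coll} V. E. Coll, Jr., A combinatorial index formula for type A Lie poset algebras of arbitrary height, arXiv:2612.02891 (2026).

\bibitem{CG} V. E. Coll, Jr. and M. Gerstenhaber, Cohomology of Lie semidirect products and poset algebras, \textit{J. Lie Theory} 26 (2016), 79--95.

\bibitem{CM} V. E. Coll, Jr. and N. Mayers, The index of Lie poset algebras, \textit{J. Combin. Theory Ser. A} 177 (2021), 105331; arXiv:1908.06573 (2019).

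\bibitem{Toral} V. E. Coll, Jr. and N. Mayers, Toral posets and the binary spectrum property, arXiv:1909.12918 (2019).

\bibitem{CMR} V. E. Coll, Jr., N. Mayers, and N. Russoniello, Contact Lie poset algebras, \textit{Electron. J. Combin.} 29(3) (2022), P3.35; arXiv:2012.07200.

\bibitem{DPR} D. Duffus, W. Poguntke, and I. Rival, Retracts and the fixed point problem for finite partially ordered sets, \textit{Canad. Math. Bull.} 23 (1980), 231--236.

\bibitem{Q} D. Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group, \textit{Adv. Math.} 28 (1978), 101--128.

\end{thebibliography}

\end{document}
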